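\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\So}{S^{\circ}}
\newcommand{\Pe}{\mathcal P}
\newcommand{\E}{\mathcal E}
\newcommand{\Eo}{\mathcal E^{\circ}}
\newcommand{\EE}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\sss}{\mathbf s}
\newcommand{\one}{\mathbf 1}
\newcommand{\Vor}{\operatorname{Vor}}
\newcommand{\Cen}{\operatorname{Cen}}

\title{Harmonic surfaces on Delaunay triangulations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ferrari, Grisi and Groisman on the
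convergence of the zero-temperature harness process to a harmonic surface,
by reducing it to the case of bounded initial conditions.
\end{abstract}

\section{Introduction}

Consider an ergodic point process in $\R^d$, and join two of its points when
their Voronoi cells share a face of dimension $d-1$. This is the Delaunay
graph. A real function on the points is a \emph{surface}. It is
\emph{harmonic} if the height of every point is the mean height of its
neighbors, and its \emph{tilt} is its vector of asymptotic slopes along the
coordinate directions. In the zero-temperature version of Hammersley's harness
process \cite{Ham}, each point carries a Poisson clock, and at every ring its
height is replaced by the mean height of its neighbors. Ferrari, Grisi and
Groisman \cite{FGG} proved that this process, seen from the height at the
origin, converges to a harmonic surface with the initial tilt. They also proved
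that the tilt determines this surface when $d\le2$.

Their proof builds the harmonic surface from the dynamics. It differentiates
the energy of an unbounded surface using moments of order $r>4$, extracts weak
limits of the gradients and shows that they agree. It then obtains strong
convergence from a diffusive bound for the random walk, and it follows the tilt
with an explicit divergence-free field. Uniqueness rests on a uniform
sublinearity theorem adapted from Berger and Biskup \cite{BB} and on an
estimate of the flux through the boundary of a box.

We go in the opposite order. An orthogonal projection splits the initial
surface as $\gamma=h+\chi$, where $h$ is harmonic and $\chi$ is a limit, in
energy, of \emph{bounded} translation invariant surfaces. A bounded surface has
no tilt, and the harness process flattens it for elementary reasons. Both facts
pass to the limit $\chi$: the first because slopes are controlled by the
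energy, the second because the process does not increase the energy. Since the
process leaves $h$ fixed, it converges to $h$. Uniqueness follows from the
maximum principle in a single square and a cutoff identity. Only second moments
appear, and mixing is not used.

\section{Preliminaries and main result}\label{s:main}

\paragraph{Point processes and surfaces.}
Let $S$ be a stationary ergodic simple point process of intensity $1$ in
$\R^d$, with law $\Pe$ and expectation $\E$. Its Palm version is $\So$, with
expectation $\Eo$. Put $\tau_x\sss=\sss-x$ for a configuration $\sss$, let
$\Lambda_n=[-n,n]^d$, and let $\ell_k$ be $k$-dimensional volume. We use
Campbell's formula
\[
\E\sum_{s\in S}Y(s,\tau_sS)=\int_{\R^d}\Eo\, Y(x,\So)\,dx,\qquad Y\ge0,
\]
and the spatial ergodic theorem; see \cite{DV} for both. By Campbell's formula,
a translation invariant event is almost sure for $S$ if and only if it is
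almost sure for $\So$.

Almost surely the Voronoi cells $\Vor(s)$ are bounded convex polytopes and form
a locally finite face-to-face tessellation \cite[Section 10.2]{SW}. Write
$s\sim s'$ if two cells share a face $b(s,s')$ of dimension $d-1$, and let
$a(s)$ be the number of neighbors of $s$. Let $\Cen(x)$ be the point nearest to
the site $x$, with ties broken lexicographically. Almost every translate of a
given line misses all faces of dimension at most $d-2$, and along such a line
consecutive cells are neighbors. Hence the graph is connected and, by
stationarity, each fixed line has this property almost surely for $S$.

A \emph{surface} is a measurable function $f(s)=f(s,\sss)$, $s\in\sss$. Set
\[
\nabla f(s,s')=f(s')-f(s)\quad(s\sim s'),\qquad
\Delta f(s)=\sum_{s'\sim s}\nabla f(s,s').
\]
The surface is \emph{harmonic} if almost surely $\Delta f\equiv0$, and
\emph{translation invariant} if $f(s,\sss)=f(0,\tau_s\sss)$. A field
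$\zeta(s,s',\sss)$ is \emph{covariant} if
$\zeta(s,s',\sss)=\zeta(0,s'-s,\tau_s\sss)$. The \emph{energy} of a surface
with covariant gradient is
\[
\|f\|^2=\frac12\,\Eo\sum_{s\sim0}\nabla f(0,s)^2 .
\]

\paragraph{Tilt.}
A surface $f$ with covariant gradient has \emph{tilt} $\cI(f)\in\R^d$ if almost
surely, for Lebesgue almost every $x$ and for $i=1,\dots,d$,
\begin{equation}\label{e:tilt}
\lim_{K\to\pm\infty}\frac{f(\Cen(x+Ke_i))-f(\Cen(x))}{K}=\cI(f)\cdot e_i .
\end{equation}
This event is translation invariant, so either $S$ or $\So$ may be used. By
Fubini and stationarity, it is equivalent to ask that \eqref{e:tilt} hold
$\Pe$-almost surely for one fixed $x$, and then for each fixed $x$.

\paragraph{Harness process.}
Attach to the points independent Poisson processes of rate $1$ on $\R$, called
\emph{clocks}, and let $\EE$ be the expectation over $\So$ and the clocks.
Write $M_s\eta$ for the surface that agrees with $\eta$ off $s$ and has height
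$a(s)^{-1}\sum_{s'\sim s}\eta(s')$ at $s$. The harness process $\eta_t^f$
starts at $f$ and jumps from $\eta$ to $M_s\eta$ when the clock of $s$ rings.
Its construction is recalled in Section \ref{s:harness}.

\paragraph{Assumptions.} Besides ergodicity we assume:
\begin{enumerate}
\item[H1] $m:=\Eo a(0)<\infty$.
\item[H2] $A^2:=\Eo[\ell_{d-1}(\partial\Vor(0))^2]<\infty$.
\item[H3] $\Eo\sum_{s\sim0}|s|^2<\infty$.
\item[H4] Almost surely $\tau_xS\ne S$ for all $x\neq0$.
\end{enumerate}
All of these follow from assumptions A1--A6 of \cite{FGG}. As there, an
\emph{enumeration} is a family of measurable maps $s_n=s_n(\So)$, $n\in\Z$,
such that
\begin{enumerate}
\item[B1] $s_{-n}(\tau_{s_n}\So)=-s_n$;
\item[B2] $(s_n)_{n\in\Z}$ lists each point of $\So$ once;
\item[B3] $\tau_{s_n}\So$ has the law of $\So$.
\end{enumerate}

\begin{Theorem}\label{t:main}
Assume {\rm H1--H4}. Let $\gamma$ be a surface with covariant gradient, finite
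energy and tilt $\cI(\gamma)$, and let $\eta_t=\eta_t^\gamma$.

{\rm(a)} There is a harmonic surface $h$ with covariant gradient, finite
energy, $h(0,\So)=0$ and $\cI(h)=\cI(\gamma)$.

{\rm(b)} We have
\begin{equation}\label{e:edges}
\lim_{t\to\infty}\EE\sum_{s\sim0}[\eta_t(s)-\eta_t(0)-h(s)]^2=0 .
\end{equation}
For every enumeration, $\eta_t(s_n)-\eta_t(0)\to h(s_n)$ in probability. There
is an enumeration, not depending on $\gamma$, such that
\begin{equation}\label{e:points}
\lim_{t\to\infty}\EE[\eta_t(s_n)-\eta_t(0)-h(s_n)]^2=0
\qquad\text{for all }n\in\Z .
\end{equation}

{\rm(c)} If $d\le2$, every harmonic surface with covariant gradient and tilt
$\cI(\gamma)$, of finite energy or not, equals $h$ up to an additive constant.
\end{Theorem}

This is the main theorem of \cite{FGG}, under weaker hypotheses. Two
quantifiers left implicit there have been made explicit. First, the argument in
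\cite{FGG} proves \eqref{e:points} with the indicator of $\{s_n\sim0\}$ inside
the expectation, and this is contained in \eqref{e:edges}. Without the
indicator, \eqref{e:points} is false for some enumerations (Section
\ref{s:counter}), so one has to be chosen. Second, \cite{FGG} establishes the
limit \eqref{e:tilt} almost surely for each fixed $x$, which is the meaning of
tilt adopted here. Section \ref{s:lines} obtains it for all $x$ simultaneously
when $d\le2$, and for the Poisson process in any dimension. We do not claim the
simultaneous statement for $d\ge3$ under H1--H4 alone.

\paragraph{\it Corrector.}
The projection that defines $h$ is the standard construction of the corrector.
It is used by Mathieu and Piatnitski \cite{MP}, by Caputo, Faggionato and
Prescott \cite{CFP} and, on Delaunay graphs, by Rousselle \cite{Rou}. The final
comments of \cite{FGG} identify their limit with it after the fact. Proving
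sublinearity along lines by bounded approximation and the ergodic theorem is
also standard \cite{BB,Rou}. Weighting edges by the areas of Voronoi faces is
an idea of \cite{FGG}.

\paragraph{\it Dynamics.}
The backward walks and the formula for the loss of energy come from \cite{FGG}.
Elboim, Peres and Peretz \cite{EPP} study the same dynamics under the name of
asynchronous DeGroot dynamics. The Cauchy--Schwarz step of Lemma \ref{l:energy}
appears in their treatment of finite graphs. Our contribution is to reduce the
theorem to this bounded case.

\paragraph{\it Uniqueness.}
Combining sublinearity along lines with the maximum principle in the plane goes
back to \cite{BB}. We need the resulting bound only in probability, so four
segments suffice. The cutoff identity that finishes the proof is the classical
one behind Caccioppoli's inequality.

\medskip
Section \ref{s:space} defines $h$ and Section \ref{s:tilt} proves (a). Sections
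\ref{s:harness} and \ref{s:conv} prove (b), and Section \ref{s:unique} proves
(c). The Appendix supplies the enumeration for \eqref{e:points}. It quotes two
known results on covariant subgraphs, which are used nowhere else.

\section{Gradients and the harmonic projection}\label{s:space}

\begin{Lemma}[Mass transport]\label{l:mt}
Let $\zeta$ be a covariant field which is nonnegative or satisfies
$\Eo\sum_s|\zeta(0,s)|<\infty$. Then
$\Eo\sum_s\zeta(0,s)=\Eo\sum_s\zeta(s,0)$.
\end{Lemma}

\begin{proof}
We may take $\zeta\ge0$. With $Q=[0,1)^d$, Campbell's formula turns the two
sides into
\[
\sum_{z\in\Z^d}\E\sum_{s\in S\cap Q,\ s'\in S\cap(Q+z)}\zeta(s,s')
\qquad\text{and}\qquad
\sum_{z\in\Z^d}\E\sum_{s\in S\cap(Q-z),\ s'\in S\cap Q}\zeta(s,s').
\]
These agree term by term, by stationarity.
\end{proof}

This well-known identity has two consequences that we use freely. What holds
almost surely at the origin holds almost surely at every point. Also, if
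$\theta$ is a translation covariant bijection of the points, then
$\tau_{\theta(0)}\So$ has the law of $\So$, so that $s_n=\theta^n(0)$ is an
enumeration whenever $\theta$ has a single orbit.

Let $\D$ be the space of surfaces with covariant gradient and finite energy,
where surfaces with almost surely equal gradients are identified. It is a
Hilbert space with norm $\|\cdot\|$. Indeed, a Cauchy sequence $f_k$ has a
subsequence whose gradients converge almost surely on the edges at the origin,
hence on all edges. By connectedness $f_k-f_k(\Cen(0))$ converges pointwise
along it. The limit has covariant gradient, and it is the limit in norm by
Fatou's lemma.

Let $\B$ be the space of bounded translation invariant surfaces. By H1,
$\B\subset\D$. For $f\in\D$ and $\phi\in\B$, Lemma \ref{l:mt} gives
$\Eo\sum_{s\sim0}\nabla f(0,s)\phi(s)=-\Eo[\phi(0)\Delta f(0)]$, and therefore
\begin{equation}\label{e:parts}
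\langle f,\phi\rangle=-\Eo[\phi(0)\,\Delta f(0)] .
\end{equation}

Let $\chi$ be the orthogonal projection of $\gamma$ on the closure
$\overline\B$ of $\B$, and set
\begin{equation}\label{e:h}
h=\gamma-\chi,
\end{equation}
with the additive constant chosen so that $h(0,\So)=0$. The surface
$\phi=\operatorname{sign}\Delta h$ belongs to $\B$, so it is orthogonal to $h$.
Then \eqref{e:parts} reads $\Eo|\Delta h(0)|=0$. Thus $h$ is harmonic.

\section{Tilt}\label{s:tilt}

\begin{Proposition}\label{p:tilt}
Every $\chi\in\overline\B$ has tilt zero.
\end{Proposition}

\begin{proof}
Fix a unit vector $u$. For $f\in\D$ let $V(f,S)$ be the sum of
$|\nabla f(s,s')|$ over the edges whose face $b(s,s')$ meets the segment
$[0,u]$. For a face $b$, the set of $x$ such that $x+b$ meets $[0,u]$ has
volume at most $\ell_{d-1}(b)$. By Campbell's formula, Cauchy--Schwarz and H2,
\[
\E V(f,S)\le\frac12\,\Eo\sum_{s\sim0}|\nabla f(0,s)|\,\ell_{d-1}(b(0,s))
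\le A\|f\| .
\]
Following the cells crossed by the line $\R u$ we get, almost surely for all
$K>0$,
\begin{equation}\label{e:chain}
|f(\Cen(Ku))-f(\Cen(0))|\le\sum_{0\le k<K}V(f,\tau_{ku}S).
\end{equation}
Put $\rho(f)=\limsup_{K\to\infty}|f(\Cen(Ku))-f(\Cen(0))|/K$. By Birkhoff's
theorem, $\E\rho(f)\le A\|f\|$. Subtracting a bounded surface does not change
$\rho$, so
\[
\E\rho(\chi)\le\inf_{\phi\in\B}A\|\chi-\phi\|=0 .
\]
Now take $u=\pm e_i$.
\end{proof}

\begin{proof}[\bf Proof of (a) of Theorem \ref{t:main}]
The surface \eqref{e:h} is harmonic, and it has the tilt of $\gamma$ by
Proposition \ref{p:tilt}.
\end{proof}

\section{The harness process}\label{s:harness}

\paragraph{\it Backward walks.}
Fix a point $s$ and a time $t$. Let $X_0=s,X_1,\dots$ be a simple random walk
on the graph, independent of the clocks. Let $\sigma_1$ be the last ring of
$X_0$ up to time $t$, let $\sigma_{k+1}$ be the last ring of $X_k$ before
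$\sigma_k$, and let $N$ be the number of positive $\sigma_k$. The gaps
$t-\sigma_1,\sigma_1-\sigma_2,\dots$ are read from disjoint time intervals, so
given the points and the walk they are independent exponentials of mean $1$.
Hence $N$ is Poisson with mean $t$, independent of the points and the walk. As
in \cite{FGG}, the process is defined by averaging over the walk:
\begin{equation}\label{e:def}
\eta_t^f(s)=\EE[f(X_N)\mid\text{points, clocks}] .
\end{equation}
It is linear in $f$ and depends only on the rings in $(0,t]$. Conditioning on
$X_1$ shows that the height of $s$ changes only when its clock rings, and then
according to $M_s$.

From now on surfaces may depend on the clocks, which are translated together
with their points. Lemma \ref{l:mt}, the definition of $\|\cdot\|$ and
\eqref{e:parts} carry over with $\EE$ in place of $\Eo$.

\begin{Lemma}\label{l:cont}
For $f\in\D$, the average \eqref{e:def} almost surely converges absolutely, and
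the translation invariant surface $\psi_t=\eta_t^f-f$ satisfies
\[
\|\psi_t\|^2\le2\,\EE[a(0)\psi_t(0)^2]\le4(t+t^2)\|f\|^2 .
\]
If $f$ is harmonic, then $\eta_t^f=f$.
\end{Lemma}

\begin{proof}
Start the walk at $0$. By mass transport, for $Y\ge0$,
\[
\EE[a(0)Y(\tau_{X_1}\So)]=\Eo\sum_{s\sim0}Y(\tau_s\So)=\Eo[a(0)Y(\So)] .
\]
So the Markov chain $\tau_{X_k}\So$ is stationary under the weight $a(0)$, and
the increments $\xi_k=\nabla f(X_{k-1},X_k)$ satisfy
$\EE[a(0)\xi_k^2]=2\|f\|^2$. Let $L=\sum_{k\le N}|\xi_k|$. Since
$L^2\le N\sum_{k\le N}\xi_k^2$ and $\EE N^2=t+t^2$,
\[
\EE[a(0)L^2]\le2(t+t^2)\|f\|^2 .
\]
As $|f(X_N)-f(0)|\le L$, this gives absolute convergence and, by Jensen's
inequality, the second bound. The first bound follows from
$\nabla\psi_t(0,s)^2\le2\psi_t(0)^2+2\psi_t(s)^2$ and mass transport.

Write $f(X_N)-f(0)=\sum_{k\ge1}\one\{N\ge k\}\,\xi_k$. Given the points and the
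clocks, the event $\{N\ge k\}$ is determined by $X_0,\dots,X_{k-1}$. So for
harmonic $f$ each term has conditional mean zero, and so does the sum, which is
dominated by $L$.
\end{proof}

\section{Convergence to the harmonic surface}\label{s:conv}

\begin{Lemma}\label{l:energy}
If $\phi\in\B$, then $\|\eta_t^\phi\|\le\|\phi\|$ for all $t$, and
$\|\eta_t^\phi\|\to0$ as $t\to\infty$.
\end{Lemma}

\begin{proof}
The surface $\eta_t^\phi$ is translation invariant and bounded by
$c=\sup|\phi|$. Hence every sum below is bounded by a constant times $a(0)$,
which is integrable. Put $e(t)=\|\eta_t^\phi\|^2$ and, for $s\sim0$,
$q_s(\eta)=\nabla\eta(0,s)^2$. The quantity $q_s(\eta^\phi_t)$ changes only at
the rings of $0$ and $s$. Compensating these two Poisson processes gives
\[
e(t)-e(0)=\frac12\int_0^t\EE\sum_{s\sim0}
\bigl[q_s(M_0\eta^\phi_r)+q_s(M_s\eta^\phi_r)-2q_s(\eta^\phi_r)\bigr]\,dr .
\]
By mass transport, the terms with $M_s$ contribute as much as those with $M_0$.
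Moving the height of the origin to the mean of its neighbors lowers
$\sum_{s\sim0}q_s(\eta)$ by exactly $(\Delta\eta(0))^2/a(0)$. Therefore
\begin{equation}\label{e:loss}
e(t)=e(0)-\int_0^t\EE\,\frac{(\Delta\eta^\phi_r(0))^2}{a(0)}\,dr,
\end{equation}
and $e$ is nonincreasing. By \eqref{e:parts} and Cauchy--Schwarz,
\[
e(r)^2=\bigl(\EE[\eta^\phi_r(0)\,\Delta\eta^\phi_r(0)]\bigr)^2
\le c^2m\;\EE\,\frac{(\Delta\eta^\phi_r(0))^2}{a(0)} .
\]
Integrating over $[0,t]$ and using \eqref{e:loss}, we get
$t\,e(t)^2\le c^2m\,e(0)$.
\end{proof}

\begin{proof}[\bf Proof of (b) of Theorem \ref{t:main}]
By Lemma \ref{l:cont}, the linear map $f\mapsto\eta_t^f$ is continuous for the
energy norm. So the inequality $\|\eta_t^f\|\le\|f\|$ extends from $\B$ to
$\overline\B$. The same lemma gives $\eta_t^h=h$. Hence, for every $\phi\in\B$,
\[
\|\eta_t-h\|=\|\eta_t^\chi\|
\le\|\eta_t^{\chi-\phi}\|+\|\eta_t^\phi\|
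\le\|\chi-\phi\|+\|\eta_t^\phi\| .
\]
Let $t\to\infty$ and then $\phi\to\chi$. This proves $\|\eta_t-h\|\to0$, which
is \eqref{e:edges}.

Any sequence of times tending to infinity thus has a subsequence along which
$\nabla\eta_t\to\nabla h$ almost surely on the edges at the origin, hence on
all edges. Along it $\eta_t(s)-\eta_t(0)\to h(s)$ at every point, and this
gives the convergence in probability at $s_n$. Finally, for the enumeration of
Lemma \ref{l:enum}, the expectation in \eqref{e:points} is at most
$8n^2\|\eta_t-h\|^2$.
\end{proof}

\section{Uniqueness in dimensions one and two}\label{s:unique}

\begin{proof}[\bf Proof of (c) of Theorem \ref{t:main}]
Taking a difference, it is enough to show that a harmonic surface $g$ with
covariant gradient and zero tilt has $\|g\|=0$. We work with $S$ and normalize
$g(\Cen(0))=0$.

\emph{Maximum principle.} Let $R_n=\max\{|g(s)|:s\in S\cap\Lambda_{4n}\}$, with
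$\max\emptyset=0$. We claim that $R_n/n\to0$ in probability. The function
$G=g\circ\Cen$ is bounded on bounded sets and $g$ has zero tilt, so the
oscillation of $G$ on the segment $[0,8ne_i]$ is almost surely $o(n)$. For
$d=2$, the connected set $\partial\Lambda_{4n}$ is the union of four translates
of such segments, and for $d=1$ it is contained in one. By stationarity, the
oscillation of $G$ on $\partial\Lambda_{4n}$ is $o(n)$ in probability.

Let $U$ be the finite set of points whose cells meet $\Lambda_{4n}$. It
contains $\Cen(0)$ and $S\cap\Lambda_{4n}$. If the cell of $s\in U$ misses
$\partial\Lambda_{4n}$, then all neighbors of $s$ are in $U$. Otherwise, almost
surely, $\partial\Lambda_{4n}$ meets the interior of that cell, so $g(s)$ is a
value of $G$ on $\partial\Lambda_{4n}$. By the maximum principle, the
oscillation of $g$ on $U$ is at most that of $G$ on $\partial\Lambda_{4n}$. The
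claim follows.

\emph{Cutoff.} Let $\varphi:\R^d\to[0,1]$ be $1/n$-Lipschitz, equal to $1$ on
$\Lambda_{2n}$ and to $0$ off $\Lambda_{3n}$. On each edge $\{s,s'\}$,
\[
[\nabla(\varphi g)]^2=g(s)g(s')\,[\nabla\varphi]^2
+\nabla g\;\nabla(\varphi^2g).
\]
Summed over the edges, the last term gives
$-\sum_s\varphi(s)^2g(s)\Delta g(s)=0$. The probability that some edge longer
than $n$ has an endpoint in $\Lambda_{3n}$ is at most
\[
6^dn^{d-2}\;\Eo\sum_{s\sim0}|s|^2\,\one\{|s|>n\},
\]
which tends to $0$ by H3, because $d\le2$. When there is no such edge, the
summed identity yields
\[
\frac1{2(2n)^d}\sum_{s\in S\cap\Lambda_n}\sum_{s'\sim s}\nabla g(s,s')^2
\le\Bigl(\frac{R_n}{n}\Bigr)^2\frac1{(2n)^d}
\sum_{s\in S\cap\Lambda_{3n}}\sum_{s'\sim s}|s-s'|^2 .
\]
By the ergodic theorem, the left side tends almost surely to
$\|g\|^2\in[0,\infty]$; if this value is infinite, apply the theorem to
truncations. The right side tends to $0$ in probability, by the claim and H3.
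Hence $\|g\|=0$.
\end{proof}

\section{Final comments}

The proof of Theorem \ref{t:main} does not use this section.

\subsection{The enumeration has to be chosen}\label{s:counter}

Let $S$ be Poisson on $\R$ and let $\gamma(s)=s$. All the assumptions of
\cite{FGG} hold. List $\So$ increasingly as $(x_k)$ with $x_0=0$. The gaps
$y_k=x_{k+1}-x_k$ are independent exponentials, and $h(x_k)=k$ by part (c).

Take pairwise disjoint open intervals $I_1,J_1,I_2,J_2,\ldots$ in $(0,1)$. Let
$p_j>0$ be the probability that $y_0\in I_j$ and $y_1\in J_j$, and choose
integers $k_j\ge1+1/p_j$. Let $\iota$ exchange $x_k$ and $x_{k+k_j}$ whenever
$y_k\in I_j$ and $y_{k+k_j}\in J_j$, and let it fix all other points. This is a
covariant involution, because $y_k$ determines the only possible partner of
$x_k$. The bijection $\theta:\iota(x_k)\mapsto\iota(x_{k+1})$ is covariant and
has one orbit, so $s_n=\theta^n(0)$ is an enumeration.

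The events $\{y_0>1,\ y_1\in I_j,\ y_{1+k_j}\in J_j\}$ are disjoint and have
probabilities $p_j/e$. On the $j$-th one, $s_1=x_{1+k_j}$, so
$s_1-h(s_1)=\sum_{k=0}^{k_j}(y_k-1)$ has conditional variance at least $k_j-1$.
Hence
\[
\Eo[s_1-h(s_1)]^2\ge\sum_j(k_j-1)p_j/e=\infty .
\]
On the other hand $\eta_t=\gamma+\psi_t$, where $\psi_t(s_1)$ has the law of
$\psi_t(0)$ and is square integrable by Lemma \ref{l:cont}. So for this
enumeration and $n=1$, the expectation in \eqref{e:points} is infinite for
every $t$.

\subsection{Tilt along every line}\label{s:lines}

Suppose that
\begin{equation}\label{e:thick}
\Eo\sum_{s\sim0}\ell_d(b(0,s)+\Lambda_1)^2<\infty .
\end{equation}
For $d\le2$ this follows from H1 and H2, since
$\ell_d(b+\Lambda_1)\le4(1+\ell_{d-1}(b))$. It holds for the Poisson process in
any dimension, because $a(0)$ and the diameter of $\Vor(0)$ have moments of all
orders.

Fix an integer $R\ge1$. In the proof of Proposition \ref{p:tilt}, let $V(f,S)$
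now be the sum over the edges whose face meets $\Lambda_{R+1}$. Campbell's
formula and \eqref{e:thick} give $\E V(f,S)\le C_R\|f\|$. Two cells that meet
an open convex set are linked by a chain of neighbors whose common faces meet
that set. Applying this to $(-R,R)^d+[0,Ku]$, we see that the right side of
\eqref{e:chain} bounds $|f(\Cen(x+Ku))-f(\Cen(x))|$ for all $x\in(-R,R)^d$. The
rest of the proof is unchanged. So, almost surely, $h-\gamma$ satisfies
\eqref{e:tilt} with limit $0$ for all $x$ simultaneously.

\section{Appendix. An enumeration with short steps}

We use two known results.
\begin{enumerate}
\item[(i)] An ergodic point process of finite intensity in $\R^d$ that
satisfies H4 admits a measurable, translation covariant graph on its points
which is isomorphic to $\Z$ (Tim\'ar \cite{Tim04}; in this form, Mellick
\cite[Theorem 1]{Mel}).
\item[(ii)] Consider a locally finite, measure preserving, hyperfinite Borel
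graph on a standard probability space, almost all of whose components have one
end. It has a measurable subgraph which is a one-ended spanning tree of almost
every component (Tim\'ar \cite{Tim19}; Conley, Gaboriau, Marks and Tucker-Drob
\cite{CGMT}; in this form, \cite[Theorem 1.2]{BGJT}).
\end{enumerate}
Ordering the vertices of a tree with bounded steps is an idea of Sekanina
\cite{Sek}. See Georgakopoulos and Lehner \cite{GL} for invariant versions.

\begin{Lemma}\label{l:enum}
There is an enumeration such that $\EE[f(s_n)-f(0)]^2\le8n^2\|f\|^2$ for all
$n$ and all surfaces $f$ with covariant gradient, which may depend on the
clocks.
\end{Lemma}

\begin{proof}
We take $s_n=\theta^n(0)$ for a covariant bijection $\theta$ with one orbit.
The increments $f(s_{k+1})-f(s_k)$ then have a common law, so it suffices to
treat $n=1$. For $d=1$, let $\theta(s)$ be the next point to the right of $s$.

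Let $d\ge2$. The Delaunay graph has one end, because cells are bounded and the
complement of a ball is connected. Form a Borel graph on configurations
containing $0$ by joining $\sss$ to $\tau_s\sss$ for $s\sim0$. By H4, its
components are copies of Delaunay graphs. It preserves the Palm measure by
Lemma \ref{l:mt}, and it is hyperfinite by (i). So (ii) provides a covariant
one-ended spanning tree of the Delaunay graph. In this tree every point has a
parent and finitely many descendants.

Proceeding from the leaves, call a point \emph{early} if none of its children
is early, and \emph{late} otherwise. Order the children $c_1,\dots,c_k$ of $v$
with the early ones first, and lexicographically within each kind. List $v$ and
its descendants as
\[
W(v)=\begin{cases}
v,\,W(c_1),\dots,W(c_k)&\text{if $v$ is early},\\
W(c_1),\dots,W(c_k),\,v&\text{if $v$ is late}.
\end{cases}
\]
If $v$ is early, its children are late, so $W(v)$ ends with $c_k$, or with $v$
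if there are no children. If $v$ is late, $c_1$ is early, so $W(v)$ begins with
$c_1$. Thus both ends of $W(v)$ are within one edge of $v$. It follows that
consecutive entries of any list are at most four tree edges apart.

Each list is an interval of the list of the parent, and any two points belong
to a common list. The lists therefore define a covariant total order in which
only finitely many points lie between any two. There is no first or last point,
since otherwise sending unit mass from every point to it would contradict Lemma
\ref{l:mt}. Let $\theta(s)$ be the successor of $s$, and let $\pi(s)$ be the
tree path from $s$ to $\theta(s)$. The edge from a point $c$ to its parent lies
on at most two of these paths, because $W(c)$ is an interval. By
Cauchy--Schwarz and mass transport,
\[
\EE[f(s_1)-f(0)]^2\le4\,\EE\sum_{\{s,s'\}\in\pi(0)}\nabla f(s,s')^2
\le8\|f\|^2 .
\]
In the last step, each point $v$ sends mass $\frac12\nabla f(s,s')^2$ to both
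ends of each edge $\{s,s'\}$ of $\pi(v)$, and the origin receives at most
$\sum_{s\sim0}\nabla f(0,s)^2$.
\end{proof}

\end{document}
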